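\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\tq}{\tilde q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title[Exotic regimes for critical gKdV]{Exotic blow up for the critical gKdV equation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martel, Merle and Rapha\"el proved that the $L^2$ critical gKdV equation has $H^1$ solutions, arbitrarily close to the solitons, whose gradient blows up like $(T-t)^{-\nu}$ for any $\nu>\frac{11}{13}$, or grows like $e^t$, or like $t^\nu$ for any $\nu>0$. We give a short proof of this theorem, which covers all $\nu>\frac12$ in the finite time case. The solutions consist of a soliton which reverses the sign of a small radiation as it crosses it. The remainder is controlled by an excess of mass, and the scale is read from the conservation of $\int u$. Apart from the Cauchy theory, the only outside input is Weinstein's coercivity inequality.
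\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
This paper concerns the $L^2$ critical generalized Korteweg--de Vries equation
\begin{equation}\label{kdv}
u_t+(u_{xx}+u^5)_x=0,\qquad x\in\RR .
\end{equation}
It is locally well-posed in $H^1$ \cite{KPV}, and its flow preserves the mass $\int u^2$ and the energy
$$E(u)=\frac12\int u_x^2-\frac16\int u^6 .$$
Besides translations, we use the symmetries $u\mapsto u(-t,-x)$ and $u\mapsto \ell^{1/2}u(\ell^3t,\ell x)$, $\ell>0$. The ground state
$$Q(y)=\big(3\sech^2(2y)\big)^{1/4},\qquad Q''+Q^5=Q,\qquad E(Q)=0,$$
generates the solitons $Q_{\la,\si+t/\la^2}$, where
$$Q_{\la,\si}(x)=\la^{-1/2}Q\Big(\frac{x-\si}{\la}\Big),\qquad \la>0,\ \si\in\RR .$$
An $H^1$ solution whose mass is less than that of $Q$ is global and bounded \cite{W83}.

\subsection{Known results on the flow near $Q$}
Slightly above the mass of $Q$, blow up was discovered by Merle \cite{Me01} and by Martel and Merle \cite{MM02}, on the basis of the rigidity theorem of \cite{MM00}. Martel, Merle and Rapha\"el \cite{MMR1,MMR2} classified the dynamics of data close to $Q$ which decay fast enough on the right. In that class the only blow up rate is $(T-t)^{-1}$. In \cite{MMR3} they showed that slowly decaying tails produce many other rates: this is Theorem \ref{th} below, with $\nu>\frac{11}{13}$ in part (i).

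Manatova \cite{Man} streamlined the energy estimates of \cite{MMR3} and obtained the range $\frac12<\nu<1$. Her work on the endpoint $\nu=\frac12$, announced in \cite{Man}, is reported in \cite{Bo}, where the method is adapted to the Zakharov--Kuznetsov equation. Martel and Pilod \cite{MP1,MP2} constructed blow up at a finite point, with $\nu=\frac25$ and $\frac37<\nu<\frac12$.

\subsection{The exotic regimes}
We write $f\sim g$ when $f/g\to1$.

\begin{theorem}[Exotic regimes]\label{th}\ \\
{\rm (i) Finite time.} For each $\nu>\frac12$, equation \eqref{kdv} has a solution $u\in C((0,T_0],H^1)$, for some $T_0>0$, such that
$$\|u_x(t)\|_{L^2}\sim t^{-\nu}\quad\text{as }t\downarrow0 .$$
{\rm (ii) Infinite time.} It has a solution $u\in C([T_0,+\infty),H^1)$, for some $T_0$, such that
$$\|u_x(t)\|_{L^2}\sim e^{t}\quad\text{as }t\to+\infty,$$
and, for each $\nu>0$, a solution $u\in C([0,+\infty),H^1)$ such that
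$$\|u_x(t)\|_{L^2}\sim t^{\nu}\quad\text{as }t\to+\infty .$$
In all cases, given $\eta>0$, one can choose $u$ so that for every $t$ there are $\la>0$, $\si\in\RR$ with
\begin{equation}\label{close}
\|u(t)-Q_{\la,\si}\|_{H^1}+\|\la^{1/2}u(t,\si+\la\,\cdot)-Q\|_{H^1}\le\eta .
\end{equation}
\end{theorem}

\noindent{\bf Comments on the result.}

\smallskip
{\it 1. What is simpler.} The rates in Theorem \ref{th} are known from \cite{MMR3,Man}; our contribution is the proof. Those two papers work forward in time. They invert the linearized operator to build refined profiles, introduce a third parameter $b$ and derive a sharp law for it. They control the remainder in weighted spaces through the virial spectral property of \cite{MM00}, and conclude with a topological argument on the unstable modes. None of these steps appears here. We use two parameters, one explicit profile and the plain $H^1$ norm. The only parameter to be adjusted is a final time, and connectedness suffices for this. All the rates are treated at once.

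\smallskip
{\it 2. Borrowed ideas.} Driving the scale by a power tail is the idea of \cite{MMR3}. Our Lemma \ref{le:tail} is a version of Lemma 2.3 there, for which we give a shorter proof based on Kato's exponential weight \cite{Kato}. Solving backward in time and concluding by compactness goes back to Merle \cite{Me90}, and to Martel \cite{Ma} for gKdV. Correcting a backward energy estimate by a small virial term is due to Rapha\"el and Szeftel \cite{RS}, and was used for \eqref{kdv} by Combet and Martel \cite{CM}. Primitives of $\Lambda Q$ serve as test functions in \cite{MM01}.

The closest constructions are those of Martel and Pilod \cite{MP1,MP2}. They also work backward, multiply a background by an odd bounded profile, and exploit the resulting parity cancellations. Their profile solves $(LA_1)'=\Lambda Q$ and is the first term of a higher order expansion. Ours is a multiple of $LA_1$, and no expansion is needed.

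\smallskip
{\it 3. What is not obtained.} Our initial data are limits, so they are less explicit than those of \cite{MMR3,Man}, and the method gives no information on stability. On the other hand, it shows that $u(t)$ is a soliton plus a prescribed small solution, up to an error which tends to $0$ in $H^1$; see \eqref{final}.

\medskip
\noindent{\bf Notation.} We denote by $(\cdot,\cdot)$ the $L^2$ scalar product, and we set $\jy=1+|y|$,
$$\Lambda g=\tfrac12g+yg',\qquad Lg=-g''+g-5Q^4g .$$
A function is called \emph{localized} if it is $O(\jy^ke^{-|y|})$ for some $k$. An exponent $a>0$ is fixed throughout. Implicit constants, and constants denoted by $C$, depend only on $a$. The parameter $X$ is always taken large in terms of $a$.

\subsection{Strategy of the proof}
The following description is formal.

\smallskip
\noindent(i) \emph{A soliton which reverses a tail.} Let $q$ be a small solution which stays close to a fixed positive function $f(x)$ for large $x$. We look for a solution equal to $q$ behind the soliton $Q_{\la,\si}$ and to $-q$ ahead of it. Turning $-q$ into $q$ costs neither mass nor energy. However it changes $\int u$, which is also conserved, and the soliton must compensate by concentrating:
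\begin{equation}\label{law}
\la^{1/2}\int Q=2\int_\si^{+\infty}f .
\end{equation}
In \cite{MMR3}, this relation is a first integral of the modulation system. For a suitable power $f$ it reads $\la=\si^{-a}$. Together with $d\si/dt=\la^{-2}$, it gives blow up in finite time for $a>\frac12$, exponential growth for $a=\frac12$, and power growth for $a<\frac12$.

\smallskip
\noindent(ii) \emph{The remainder.} In the variables of the soliton, the tail has height $\delta\approx\la/\si$ and length $1/\delta$, hence $L^2$ norm $\delta^{1/2}$. To justify \eqref{law}, it is therefore enough to bound the remainder $\e$ by $\delta$ in $H^1$. This is as large as the tail itself near the soliton, so an accurate profile is unnecessary. We join $q$ to $-q$ by an explicit odd function $\rho$. The function $u-\rho q$ has almost zero energy, so its excess of mass over $Q$ controls $\e$. After a virial correction, this excess satisfies a differential inequality which can be integrated backward in time.

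\smallskip
\noindent(iii) \emph{Compactness.} We start with $\e=0$ at a far position $S$, solve backward, and let $S\to+\infty$.

\section{Decomposition of the solution}

\subsection{Standard facts and the profile $\rho$}\label{s:facts}
We quote two results.

\smallskip
\noindent\emph{Cauchy theory} (Kenig, Ponce and Vega \cite[Section 2]{KPV}). For $\kappa>0$, equation \eqref{kdv} is locally well-posed in $H^\kappa$, in both time directions. The existence time is bounded below in terms of the $H^\kappa$ norm of the data, the dependence on the data is continuous, and higher regularity persists. Moreover (Theorem 2.8, Corollary 2.9 and their proofs), if $\|u(0)\|_{H^6}$ is small enough, then $u$ is global and
\begin{equation}\label{small}
\sup_t\|u(t)\|_{H^6}\lesssim\|u(0)\|_{H^6}.
\end{equation}

\noindent\emph{Coercivity} (Weinstein \cite{W85}; in this form, see \cite[Lemma 2.1]{MMR1}). There is $\mu>0$ such that, for all $w\in H^1$,
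\begin{equation}\label{coer}
(Lw,w)\ge\mu\|w\|_{H^1}^2-\mu^{-1}\big[(w,Q)^2+(w,\Lambda Q)^2+(w,y\Lambda Q)^2\big].
\end{equation}

Direct computations give $L\Lambda Q=-2Q$, $(Q,\Lambda Q)=0$ and $\int\Lambda Q=-\frac12\int Q$. Define
$$c=\frac4{\int Q},\qquad \rho(y)=c\int_0^y\Lambda Q .$$
Then $\rho$ is odd, $\rho(-\infty)=1$ and $\rho(+\infty)=-1$. The functions $\rho+\sgn y$ and $\rho^2-1$, as well as all the derivatives of $\rho$, are localized.

\subsection{The radiation}
Set
\begin{equation}\label{deff}
\theta=1+\frac a2,\qquad f(x)=\frac ac\,x^{-\theta}\quad(x>0),\qquad\text{so that}\qquad 2\int_\si^{+\infty}f=\si^{-a/2}\int Q .
\end{equation}
Fix a smooth function $\phi$ equal to $0$ on $(-\infty,\frac1{16}]$ and to $1$ on $[\frac18,+\infty)$. For $Y\ge1$ let $f_Y(x)=f(x)\phi(x/Y)$, extended by $0$ for $x\le0$. Let $q$ be the solution of \eqref{kdv} with $q(0)=f_X$. By \eqref{small}, it is global and
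\begin{equation}\label{qsmall}
\sup_t\|q(t)\|_{H^6}\lesssim X^{\frac12-\theta}\le X^{-\frac12}.
\end{equation}
The next two lemmas are proved in Appendix \ref{A}. The first one compares two solutions on a half-line. Its weights are bounded, and they increase to $e^{\pm x}$ as $n\to+\infty$.

\begin{lemma}[Weighted $L^2$ estimate]\label{le:kato}
There is a universal constant $K\ge1$ with the following property. Let $u,g$ be $H^\infty$ solutions of \eqref{kdv} with $|g|+|g_x|\le1$. Let $z=u-g$ and $\omega_n^\pm(x)=(e^{\mp x}+\frac1n)^{-1}$. Then
$$\pm\frac d{dt}\int\omega_n^\pm z^2\le K\int\omega_n^\pm\,(z^2+z^6).$$
\end{lemma}

\begin{lemma}[Persistence of the tail]\label{le:tail}
If $t\ge0$ and $2x\ge X+16Kt$, then
$$|\partial_x^k(q-f)(t,x)|\lesssim x^{-\theta-2-k},\qquad k=0,1,2 .$$
\end{lemma}

\subsection{Modulation}
Given $(\la,\si)$, we set $y=(x-\si)/\la$ and $\tilde w(y)=\la^{1/2}w(\si+\la y)$ for any function $w$ of $x$. We decompose $u$ as
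\begin{equation}\label{dec}
\tilde u=Q+r+\e,\qquad r=\rho\,\tq,\qquad (\e,\Lambda Q)=(\e,y\Lambda Q)=0 .
\end{equation}

\begin{lemma}[Choice of the parameters]\label{le:mod}
Let $\alpha>0$ be small. If $\|q\|_{L^2}<\alpha$ and $u$ is at $L^2$ distance less than $\alpha$ from the family $\{Q_{\la,\si}\}$, then there is a unique pair $(\la,\si)$ such that \eqref{dec} holds with $\|\e\|_{L^2}\le C\alpha$. This pair is a $C^1$ function of $(u,q)\in L^2\times L^2$.
\end{lemma}

\begin{proof}
By scaling and translation, it suffices to work near $(u,q,\la,\si)=(Q,0,1,0)$. At this point $\partial_\la\e=\Lambda Q$ and $\partial_\si\e=Q'$. By parity and $(Q,\Lambda Q)=0$,
\begin{equation}\label{jac}
\begin{pmatrix}(\Lambda Q,\Lambda Q)&(Q',\Lambda Q)\\ (\Lambda Q,y\Lambda Q)&(Q',y\Lambda Q)\end{pmatrix}=\|\Lambda Q\|_{L^2}^2\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\end{equation}
The implicit function theorem applies.
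\end{proof}

We fix such an $\alpha$. Let $u$ be an $H^\infty$ solution to which the lemma applies on some time interval. Introduce
$$\frac{ds}{dt}=\frac1{\la^3},\qquad m_1=\frac{\la_s}\la,\qquad m_2=\frac{\si_s}\la-1,\qquad W=Q+\e .$$
Both $\tilde u$ and $\tq$ solve $w_s=m_1\Lambda w+(1+m_2)w_y-(w_{yy}+w^5)_y$. Hence $W=\tilde u-\rho\tq$ solves
\begin{equation}\label{eqW}
W_s=m_1\Lambda W+(1+m_2)W_y-\big(W_{yy}+(W+r)^5-r^5\big)_y-\Psi ,
\end{equation}
where
\begin{equation}\label{Psi}
\Psi=\big(\rho'''-\rho'-(m_1y+m_2)\rho'\big)\tq+3\rho''\tq_y+3\rho'\tq_{yy}+(\rho^5)'\tq^5+(\rho^5-\rho)(\tq^5)_y .
\end{equation}
Every term of $\Psi$ has a localized factor. Equivalently,
\begin{equation}\label{eqe}
\e_s=(L\e-Z)_y+m_1\Lambda W+m_2W_y-\Psi,\qquad Z=(Q+\e+r)^5-Q^5-5Q^4\e-r^5 .
\end{equation}

\section{Proof of Theorem \ref{th}}

\subsection{The backward bootstrap}
Given $S>X$ and $T\ge0$, let $u$ be the $H^\infty$ solution of \eqref{kdv} with final data
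\begin{equation}\label{data}
u(T,x)=Q_{S^{-a},S}(x)+\rho\big(S^a(x-S)\big)\,q(T,x).
\end{equation}
Thus $\la(T)=S^{-a}$, $\si(T)=S$ and $\e(T)=0$. Set $\delta=\si^{-1-a}$, and consider the bounds
\begin{equation}\tag{BS}\label{BS}
\si\ge X+16Kt,\qquad \|\e\|_{H^1}\le\si^{1/3}\delta,\qquad|\si^a\la-1|\le\si^{-1/3}.
\end{equation}

\begin{proposition}[Bootstrap]\label{pr}
Assume that $u$ is defined on $[0,T]$, that Lemma \ref{le:mod} applies to it there, and that \eqref{BS} holds on $[0,T]$. Then $d\si/dt>16K$ and, on $[0,T]$,
\begin{equation}\label{improved}
\|\e\|_{H^1}\lesssim\delta,\qquad|\si^a\la-1|+\Big|\si^{2a}\frac{dt}{d\si}-1\Big|\lesssim\si^{-1/2}.
\end{equation}
\end{proposition}

The proof occupies Sections \ref{s:cons}--\ref{s:la}, in which the assumptions of the proposition are in force. We set
$$\cN=\|\e\|_{H^1}+\delta .$$
Since $\delta\le\cN\le2\si^{1/3}\delta$ and $\delta\le\si^{-1}$, we may use freely that
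\begin{equation}\label{rules}
\cN\lesssim\si^{-2/3},\qquad\si^{-1/3}\cN\lesssim\delta,\qquad\cN^2\lesssim\delta,\qquad\cN^3\lesssim\delta^2 .
\end{equation}

\subsection{Consequences of the bootstrap assumptions}\label{s:cons}

\begin{lemma}\label{le:cons}
Let $p=\tq(0)$ and $p_1=\tq_y(0)$. The following estimates hold on $[0,T]$.

\noindent{\rm (i) Radiation.} We have $cp=a\delta(1+O(\si^{-1/3}))$, $|p_1|\lesssim\delta^2$ and, for all $y\in\RR$,
\begin{equation}\label{taylor}
|\tq-p-p_1y|+|\tq_y-p_1|+|\tq_{yy}|\lesssim\delta^3\jy^3 .
\end{equation}
{\rm (ii) Parameters.} We have $|m_1|+|m_2|\lesssim\cN$ and $|\Psi|\lesssim\delta e^{-|y|/2}$. In particular,
\begin{equation}\label{speed}
\frac{d\si}{dt}=\frac{1+O(\cN)}{\la^2}>16K,\qquad\si_s=\si\delta\big(1+O(\si^{-1/3})\big).
\end{equation}
{\rm (iii) Interaction terms.}
\begin{equation}\label{inter}
\|\e r\|_{L^2}+\int|\e\,\tq_{yy}|\lesssim\delta\cN,\qquad\|Z\|_{L^2}\lesssim\delta .
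\end{equation}
{\rm (iv) Energy.}
\begin{equation}\label{energy}
2(Q,\e)=\int(\e_y^2-5Q^4\e^2)+O(\delta\cN).\qquad\text{In particular, }|(Q,\e)|\lesssim\cN^2 .
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $y_0=\si/(2\la)$, so that $y_0\gtrsim1/\delta$ and $y_0\ge\si/2$. The region $y\ge-y_0$ is the region $x\ge\si/2$, where Lemma \ref{le:tail} applies. Since $\si^{-a/2}\si^{-\theta}=\delta$, it gives the value of $cp$, and
\begin{equation}\label{right}
\|\partial_y^k\tq\|_{L^\infty(y>-y_0)}\lesssim\delta^{k+1}\quad(k=0,1,2),\qquad\|\tq_{yy}\|_{L^2(y>-y_0)}\lesssim\delta^2 .
\end{equation}
For $y\ge-y_0$, \eqref{taylor} follows from Taylor's formula. For $y<-y_0$, it follows from $\delta|y|\gtrsim1$ and $\|\tq\|_{H^3}\le\|q\|_{H^3}\le1$.

\smallskip
(ii) By (i), the product of $\tq$, $\tq_y$ or $\tq_{yy}$ with a localized function is $O(\delta e^{-|y|/2})$. Hence $|\Psi|\lesssim(1+|m_1|+|m_2|)\delta e^{-|y|/2}$. Since $\e$ and $r$ are bounded, we also have
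\begin{equation}\label{Z}
|Z|\lesssim Q|r|+\e^2+|\e r|,
\end{equation}
so that $\|Z\|_{L^2}\lesssim\cN$. Take the scalar products of \eqref{eqe} with $\Lambda Q$ and $y\Lambda Q$. By \eqref{dec} and \eqref{jac}, we get $|m_1|+|m_2|\lesssim\cN(1+|m_1|+|m_2|)$, and (ii) follows. From now on we may use $\si$ as a time variable.

\smallskip
(iii) We first show that $\e$ is negligible behind the soliton. Let $z=u-q$, so that $\tilde z=Q+(\rho-1)\tq+\e$. In the variable $x$, the last term has $H^1$ norm at most $\cN/\la\lesssim\si^{-2/3}$. Together with \eqref{qsmall}, this gives $|z|\le1$ for $x\le\si-1$. Moreover $\int z^6\,dx\lesssim\la^{-2}\lesssim d\si/dt$. By Lemma \ref{le:kato}, the quantity $I=\int\omega_n^-z^2$ satisfies
$$-\frac{dI}{dt}\le2KI+Ce^{-\si}\frac{d\si}{dt},\qquad\text{hence}\qquad-\frac{dI}{d\si}\le\frac I8+Ce^{-\si}.$$
For $y<0$ we have $Q+|\rho-1|\lesssim e^{y/2}$. Therefore, at $t=T$, where $\e=0$,
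$$I\le e^{-S}\int e^{-\la y}\tilde z^2\,dy\lesssim e^{-S}.$$
Integrating backward, we obtain $I\lesssim e^{-\si}$ uniformly in $n$. Thus $\|z\|_{L^2(x<\si/2)}\lesssim e^{-\si/4}$, and
$$\|\e\|_{L^2(y<-y_0)}\lesssim e^{-\si/4}+e^{-y_0/2}\lesssim\delta^2 .$$
We use this bound for $y<-y_0$ and \eqref{right} for $y>-y_0$, which gives the first estimate in \eqref{inter}. The second one then follows from \eqref{Z} and \eqref{rules}.

\smallskip
(iv) Using $Q''+Q^5=Q$, we expand
$$\la^2\big(E(u)-E(q)\big)=E(W)+\big[E(r)-E(\tq)\big]-(Q,r)-(\e,r_{yy})-\frac16\int R,$$
where $R=(W+r)^6-W^6-r^6-6Q^5r$. We estimate the last four terms.
\begin{itemize}
\item Each term in $E(r)-E(\tq)$ contains $\rho'$ or $\rho^2-1$, and at least two factors among $\tq$, $\tq_y$. So this difference is $O(\delta^2)$.
\item Since $\rho$ is odd, $(Q,r)=p\,(Q,\rho)+O(\delta^2)=O(\delta^2)$.
\item Since $r_{yy}=\rho''\tq+2\rho'\tq_y+\rho\tq_{yy}$, (i) and \eqref{inter} give $(\e,r_{yy})=O(\delta\cN)$.
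\item Since $|R|\lesssim Q|r|(|\e|+|r|)+|\e r|(\e^4+r^4)$, they also give $\int R=O(\delta\cN)$.
\end{itemize}
Expanding $E(W)=E(Q+\e)$ and using $\cN^3\lesssim\delta\cN$, we find
$$\la^2\big(E(u)-E(q)\big)=-(Q,\e)+\frac12\int(\e_y^2-5Q^4\e^2)+O(\delta\cN).$$
At $t=T$, this shows that the conserved quantity $E(u)-E(q)$ is $O(S^{-2})$. Since $\si\le S$, the left-hand side is $O(\delta^2)$ on the whole of $[0,T]$. This proves \eqref{energy}.
\end{proof}

\subsection{Closing the estimate on $\e$}
Let $B\ge1$ be a constant, which will be fixed below in terms of $a$. Until then, implicit constants do not depend on $B$. For $X$ large we have $B\cN\le1$. Let $\chi(y)=B\tanh(y/B)$, and define
$$\cM=\int W^2-\int Q^2,\qquad\cV=\int\chi\e^2,\qquad\cF=\cM-a\delta\,\cV .$$
We have $\cM=2(Q,\e)+\int\e^2$ and $|\cV|\le B\cN^2\le\cN$. Hence \eqref{energy} and \eqref{coer} give
\begin{equation}\label{Fcoer}
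\cF=(L\e,\e)+O(\delta\cN),\qquad\frac\mu4\,\cN^2\le\cF+C\delta^2 .
\end{equation}
The following identities are proved in Appendix \ref{B}.

\begin{lemma}[Mass and virial identities]\label{le:id}
On $[0,T]$,
\begin{align}
\cM_s&=-a\delta\int\big(2\e_y^2+20yQ^3Q'\e^2\big)+O(\delta^2\cN),\label{Ms}\\
\cV_s&=-\int\chi'(3\e_y^2+\e^2)+\int\big(5Q^4-20yQ^3Q'\big)\e^2+O\big(B^{-1}\cN^2+B\delta\cN\big).\label{Vs}
\end{align}
\end{lemma}

The terms in $yQ^3Q'$ cancel in $\cF_s$, which is why the operator $L$ is the only one we have to deal with. Indeed, $|\delta_s|\lesssim\delta^2$ by \eqref{speed}, and so
\begin{equation}\label{Fs}
\frac{\cF_s}{a\delta}=-2(L\e,\e)+2\int(1-\chi')\e^2+3\int\big[\chi'(\e_y^2+\e^2)-5Q^4\e^2\big]+O\big(B^{-1}\cN^2+B\delta\cN\big).
\end{equation}
The second term on the right is nonnegative. For the third, let $w=\xi\e$ with $\xi=\sech(y/B)$. Then $\xi^2=\chi'$, $|\xi'|\le1/B$ and $|\xi-1|\le|y|/B$. Hence
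$$\int\big[\chi'(\e_y^2+\e^2)-5Q^4\e^2\big]=(Lw,w)+O(B^{-1}\cN^2).$$
By \eqref{dec}, \eqref{energy} and $B\cN\le1$, the scalar products of $w$ with $Q$, $\Lambda Q$ and $y\Lambda Q$ are $O(B^{-1}\cN)$. So $(Lw,w)\ge-CB^{-1}\cN^2$ by \eqref{coer}.

We insert this in \eqref{Fs}, replace $(L\e,\e)$ by $\cF$, and pass to the variable $\si$ by \eqref{speed}. Since $\si^{-1/3}|\cF|\lesssim\delta\cN$ and $B\delta\cN\le B^{-1}\cN^2+B^3\delta^2$, we obtain
$$\si\frac{d\cF}{d\si}\ge-2a\cF-C_1\big(B^{-1}\cN^2+B^3\delta^2\big),$$
where $C_1$ depends only on $a$. Now fix $B$ so that $C_1/B\le\mu/4$. By \eqref{Fcoer},
$$\si\frac{d\cF}{d\si}\ge-(2a+1)\cF-C\delta^2,\qquad\text{that is,}\qquad\frac d{d\si}\big(\si^{2a+1}\cF\big)\ge-\frac C{\si^2}.$$
Since $\cF=0$ at $\si=S$, integration on $[\si,S]$ gives $\cF\le C\si^{-2a-2}=C\delta^2$. By \eqref{Fcoer}, we conclude that
\begin{equation}\label{eps}
\cN\lesssim\delta .
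\end{equation}

\subsection{Closing the estimate on $\la$}\label{s:la}
We now justify \eqref{law}. For $x>\si/2$, let $h(t,x)=f(x)\sgn(\si-x)$. In this region,
$$u-Q_{\la,\si}-h=\la^{-1/2}\e(y)+\rho(y)(q-f)+\big(\rho(y)+\sgn y\big)f .$$
By \eqref{eps} and Lemma \ref{le:tail},
\begin{equation}\label{uh}
\|u-Q_{\la,\si}-h\|_{L^2(x>\si/2)}\lesssim\delta+\si^{-\theta-\frac32}+\la^{\frac12}\si^{-\theta}\lesssim\si^{-\theta}.
\end{equation}
Fix $\zeta\in C_c^\infty((\frac12,2))$ equal to $1$ on $[\frac34,\frac32]$, and set
$$J=\int\zeta\Big(\frac x\si\Big)(u-h)\,dx-2\int_\si^{+\infty}f .$$
By \eqref{uh}, the Cauchy--Schwarz inequality, the decay of $Q$ and \eqref{deff},
\begin{equation}\label{J}
J=\big(\la^{1/2}-\si^{-a/2}\big)\int Q+O\big(\si^{\frac12-\theta}\big).
\end{equation}
When we differentiate $J$, the contribution of the jump of $h$ cancels that of the last integral. There remains
$$\frac{dJ}{dt}=-\frac1\si\frac{d\si}{dt}\int\frac x\si\,\zeta'\Big(\frac x\si\Big)(u-h)+\frac1{\si^3}\int\zeta'''\Big(\frac x\si\Big)u+\frac1\si\int\zeta'\Big(\frac x\si\Big)u^5 .$$
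On the support of $\zeta'(\cdot/\si)$ the soliton is exponentially small. On this set we therefore have $|u|\lesssim1$, $\|u-h\|_{L^2}\lesssim\si^{-\theta}$ and $\|u\|_{L^2}\lesssim\si^{\frac12-\theta}$. Since $d\si/dt\ge1$,
$$\Big|\frac{dJ}{d\si}\Big|\lesssim\si^{-\frac12-\theta}+\si^{-2-\theta}+\si^{-2\theta}\lesssim\si^{-\frac12-\theta}.$$
At $\si=S$, \eqref{J} gives $|J|\lesssim S^{\frac12-\theta}$. Hence $|J|\lesssim\si^{\frac12-\theta}=\si^{-\frac a2-\frac12}$ on $[0,T]$, and \eqref{J} yields $|\si^a\la-1|\lesssim\si^{-1/2}$. The estimate on $dt/d\si$ follows from \eqref{speed}. Proposition \ref{pr} is proved.\qed

\subsection{Choice of the final time by connectedness}

\begin{lemma}\label{le:T}
For each $S>X$ there is $T>0$ such that the solution with final data \eqref{data} satisfies the assumptions of Proposition \ref{pr}, and $\si(0)=X$.
\end{lemma}

\begin{proof}
Let $\bar T=(S-X)/(16K)$. Let $\Omega$ be the set of $T\in[0,\bar T]$ for which these assumptions hold with strict inequalities in \eqref{BS}. Then $0\in\Omega$ and $\bar T\notin\Omega$. The data \eqref{data} depend continuously on $T$ in $H^1$, so $\Omega$ is open in $[0,\bar T]$. Let $T>0$ be the smallest element of $[0,\bar T]\setminus\Omega$.

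The solutions corresponding to $T'<T$ satisfy $X\le\si\le S$. By \eqref{BS} and \eqref{qsmall}, they are bounded in $H^1$ uniformly in $T'$, and they stay within $L^2$ distance $\alpha/2$ of the family $\{Q_{\la,\si}\}$. Let $T'\uparrow T$. By the Cauchy theory and Lemma \ref{le:mod}, the solution corresponding to $T$ exists on $[0,T]$ and satisfies \eqref{BS}. By \eqref{improved}, the last two inequalities in \eqref{BS} are strict. Since $T\notin\Omega$, the first one is an equality at some time. This time is $0$, because $\si-16Kt$ is increasing.
\end{proof}

\subsection{Passage to the limit and computation of the rates}\ 

\smallskip
\noindent{\bf Step 1.} Uniform bounds. For each integer $n>X$, let $u_n$ be the solution given by Lemma \ref{le:T} with $S=n$, and let $\la_n,\si_n$ be its parameters. We have
\begin{equation}\label{un}
\|u_n(t)-q(t)-Q_{\la_n(t),\si_n(t)}\|_{H^1}\lesssim\si_n(t)^{-1/2}.
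\end{equation}
Indeed, omitting the index $n$, this difference is $\la^{-1/2}\e(y)+(\rho(y)-1)q$. The first term is $O(\delta/\la)=O(1/\si)$ in $H^1$. The $L^2$ norms of $(\rho-1)q$ and $(\rho-1)q_x$ are $O(\si^{\frac12-\theta})$, by Lemma \ref{le:tail} for $x>\si/2$ and by the decay of $\rho-1$ for $x<\si/2$. The remaining part of the derivative has $L^2$ norm $\la^{-1}\|\rho'\tq\|_{L^2}\lesssim1/\si$.

Let $\tau_n$ be the inverse function of $\si_n$. It is defined on $[X,n]$, vanishes at $X$, and its derivative is given by \eqref{improved}. By Ascoli's theorem, a subsequence converges locally uniformly on $[X,+\infty)$ to a locally Lipschitz function $\tau$ such that
\begin{equation}\label{tau}
\tau(X)=0,\qquad\tau'(x)=x^{-2a}\big(1+O(x^{-1/2})\big)\quad\text{a.e.}
\end{equation}
Let $T^*=\tau(+\infty)\in(0,+\infty]$, and let $\si:[0,T^*)\to[X,+\infty)$ be the inverse of $\tau$. On each compact subinterval of $[0,T^*)$, the solutions $u_n$ are defined for $n$ large and uniformly bounded in $H^1$, and $\si_n\to\si$.

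\smallskip
\noindent{\bf Step 2.} Compactness. Let $0\le\psi\le1$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Fix $Y>X$. The times $t_n=\tau_n(Y)$ are bounded, and so is $u_n$ in $C([0,t_n],H^1)$. Hence, for $A\ge1$ and $t\in[0,t_n]$,
$$\Big|\frac d{dt}\int\psi\Big(\frac xA\Big)u_n^2\Big|=\Big|\frac1A\int\psi'\Big(\frac xA\Big)\Big(\frac53u_n^6-3(\partial_xu_n)^2\Big)+\frac1{A^3}\int\psi'''\Big(\frac xA\Big)u_n^2\Big|\le\frac{C_Y}A .$$
By \eqref{un}, $u_n(t_n)$ lies within $CY^{-1/2}$ of a compact subset of $L^2$ which does not depend on $n$. Therefore
$$\limsup_{A\to+\infty}\ \limsup_{n\to+\infty}\int_{|x|>2A}u_n^2(0)\lesssim\frac1Y .$$
Since $Y$ is arbitrary and $u_n(0)$ is bounded in $H^1$, a subsequence of $u_n(0)$ converges in $L^2$, hence in $H^{1/2}$, to some $u_0\in H^1$.

Let $u$ be the solution with $u(0)=u_0$. By the Cauchy theory in $H^{1/2}$ and the uniform $H^1$ bounds, $u\in C([0,T^*),H^1)$, and $u_n(t)\rightharpoonup u(t)$ weakly in $H^1$ for each $t<T^*$. Let $\la(t)$ be a limit point of $\la_n(t)$. Passing to the limit in \eqref{un} and \eqref{improved}, we get
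\begin{equation}\label{final}
\|u(t)-q(t)-Q_{\la(t),\si(t)}\|_{H^1}+|\si(t)^a\la(t)-1|\lesssim\si(t)^{-1/2}.
\end{equation}
In view of \eqref{qsmall} and $\la\le1$, the left-hand side of \eqref{close} is $O(X^{-1/2})$ for all $t$. Moreover,
$$\|u_x(t)\|_{L^2}\sim\|Q'\|_{L^2}\,\si(t)^a\quad\text{as }t\uparrow T^* .$$

\smallskip
\noindent{\bf Step 3.} The rates. We integrate \eqref{tau}.

\smallskip
\noindent-- If $a>\frac12$, then $T^*<+\infty$ and $T^*-t\sim\si^{1-2a}/(2a-1)$. Thus
$$\|u_x(t)\|_{L^2}\sim C_a(T^*-t)^{-\nu},\qquad\nu=\frac a{2a-1},$$
and $\nu$ takes every value in $(\frac12,+\infty)$. We replace $u$ by $u(T^*-t,-x)$.

\smallskip
\noindent-- If $a<\frac12$, then $T^*=+\infty$ and $t\sim\si^{1-2a}/(1-2a)$. Thus
$$\|u_x(t)\|_{L^2}\sim C_at^\nu,\qquad\nu=\frac a{1-2a},$$
and $\nu$ takes every value in $(0,+\infty)$.

\smallskip
\noindent-- If $a=\frac12$, then $T^*=+\infty$ and $t-\log\si$ has a finite limit. Thus $e^{-t/2}\|u_x(t)\|_{L^2}$ has a finite positive limit.

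\smallskip
In the first two cases, $C_a>0$ does not depend on $X$. The scaling $u\mapsto\ell^{1/2}u(\ell^3t,\ell x)$ multiplies it by $\ell^{1-3\nu}$ and $\ell^{1+3\nu}$ respectively, so we can make it equal to $1$. In the third case, we take $\ell^3=2$ and then translate time to get exactly $e^t$. In all cases $\ell$ depends only on $a$, so \eqref{close} holds for $X$ large. Theorem \ref{th} is proved.\qed

\appendix

\section{Proof of Lemmas \ref{le:kato} and \ref{le:tail}}\label{A}

\subsection{Proof of Lemma \ref{le:kato}}
For any two functions $g$ and $z$, set
$$D=(g+z)^5-g^5,\qquad\Gamma=\tfrac16\big((g+z)^6-g^6\big)-g^5z .$$
Then
\begin{equation}\label{alg}
\Gamma_x=z_xD+g_x(D-5g^4z).
\end{equation}
In the setting of the lemma, $z_t+(z_{xx}+D)_x=0$. Hence, with $\omega=\omega_n^\pm$,
$$\frac d{dt}\int\omega z^2=-3\int\omega'z_x^2+\int\omega'''z^2+2\int\omega'(zD-\Gamma)-2\int\omega g_x(D-5g^4z).$$
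We have $0\le\pm\omega'\le\omega$ and $|\omega'''|\le\omega$. Since $|g|\le1$, the functions $zD$, $\Gamma$ and $D-5g^4z$ are $O(z^2+z^6)$. The lemma follows.\qed

\subsection{Proof of Lemma \ref{le:tail}}
Let $Y\ge X$ and $0\le t\le Y/(16K)$. It suffices to prove the estimate at the point $x=Y/2$. Let $q^Y$ be the solution of \eqref{kdv} with data $f_Y$. Like $q$, it is global and small in $H^6$.

We first compare $q^Y$ with $f_Y$. The function $g(t',x')=Y^{1/2}q^Y(Y^3t',Yx')$ solves \eqref{kdv} with data $Y^{\frac12-\theta}f_1$. By \eqref{small} and the equation, $\|\partial_{t'}g\|_{H^3}\lesssim Y^{\frac12-\theta}$ at all times. Since $t/Y^3\le Y^{-2}$, we get $\|g(t/Y^3)-g(0)\|_{H^3}\lesssim Y^{-\frac32-\theta}$. By the Sobolev embedding and scaling,
$$\|\partial_x^k(q^Y(t)-f_Y)\|_{L^\infty}\lesssim Y^{-\theta-2-k},\qquad k=0,1,2 .$$

Next, $z=q-q^Y$ satisfies $|z|\le1$ and $\|z(0)\|_{L^2}\le1$, and $z(0)$ vanishes for $x\ge Y/8$. By Lemma \ref{le:kato} and Gronwall's inequality, letting $n\to+\infty$,
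$$\int e^xz^2(t)\le e^{2Kt+Y/8}\le e^{Y/4},\qquad\text{so that}\qquad\|z(t)\|_{L^2(x>Y/2)}\le e^{-Y/8}.$$
Interpolating with the $H^6$ bound on this half-line gives $\|z(t)\|_{H^3(x>Y/2)}\lesssim e^{-Y/16}$. Since $f_Y=f$ near $Y/2$, the lemma follows.\qed

\section{Proof of Lemma \ref{le:id}}\label{B}

In the variable $x$, the integrands of $\cM$ and $\cV$ involve only $u$, $q$, $Q_{\la,\si}$, $\rho(y)$ and $\chi(y)$. Since $y\rho'$ and $y\chi'$ are bounded, both quantities are $C^1$ in time, and the computations below require no decay of $\e$.

\subsection{The mass identity}
We multiply \eqref{eqW} by $W$ and use \eqref{alg} with $(g,z)=(r,W)$. This gives
\begin{equation}\label{M0}
\tfrac12\cM_s=-(\Psi,W)-\int r_yG,\qquad G=(W+r)^5-r^5-5r^4W .
\end{equation}

\noindent{\bf Step 1.} The term $(\Psi,W)$. By \eqref{Psi} and Lemma \ref{le:cons} (i), (ii),
$$\Psi=p(\rho'''-\rho')-p(m_1y+m_2)\rho'+p_1(y\rho'''-y\rho'+3\rho'')+O\big(\delta^2\cN e^{-|y|/2}\big).$$
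The second term is orthogonal to $W$, because $\rho'=c\Lambda Q$ and both $Q$ and $\e$ are orthogonal to $\Lambda Q$ and $y\Lambda Q$. The third term is odd, hence orthogonal to $Q$, and its scalar product with $\e$ is $O(\delta^2\cN)$. Therefore
\begin{equation}\label{M1}
(\Psi,W)=p\int\rho'\,(Q''-Q+\e_{yy}-\e)+O(\delta^2\cN).
\end{equation}

\noindent{\bf Step 2.} The term $\int r_yG$. We expand
$$G=Q^5+5Q^4\e+10Q^3\e^2+5Q^4r+G_1,\qquad|G_1|\lesssim Q\big(|\e r|+r^2+|\e|^3\big)+\e^2r^2+\e^4 .$$
By \eqref{taylor},
$$r=p\rho+O(\delta^2\jy^3),\qquad r_y=p\rho'+p_1(y\rho)'+O(\delta^3\jy^3).$$
Since $r_y$ is also bounded, \eqref{inter} and \eqref{rules} give
$$\int|r_yG_1|\lesssim\delta(\delta\cN+\cN^3)+\delta^2\cN^2+\cN^4\lesssim\delta^2\cN .$$
Hence
\begin{equation}\label{M2}
\int r_yG=p\int\rho'\,(Q^5+5Q^4\e+10Q^3\e^2)+p_1\int(y\rho)'Q^5+5p^2\int\rho\rho'Q^4+O(\delta^2\cN).
\end{equation}
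The last two integrals vanish, since $(y\rho)'$ and $\rho\rho'$ are odd.

\smallskip
\noindent{\bf Step 3.} Conclusion. We insert \eqref{M1} and \eqref{M2} in \eqref{M0}, and use $Q''-Q+Q^5=0$:
$$\tfrac12\cM_s=cp\Big[(\Lambda Q,L\e)-10\int Q^3\Lambda Q\,\e^2\Big]+O(\delta^2\cN).$$
Here $(\Lambda Q,L\e)=-2(Q,\e)$ is given by \eqref{energy}, and $10Q^3\Lambda Q=5Q^4+10yQ^3Q'$. The bracket is thus equal to $-\int(\e_y^2+10yQ^3Q'\e^2)+O(\delta\cN)$. Finally, replacing $cp$ by $a\delta$ costs $O(\delta\si^{-1/3}\cN^2)=O(\delta^2\cN)$. This proves \eqref{Ms}.

\subsection{The virial identity}
We multiply \eqref{eqe} by $2\chi\e$ and integrate by parts:
\begin{align*}
\cV_s={}&-\int\chi'(3\e_y^2+\e^2)+\int\big(\chi'''+5\chi'Q^4-20\chi Q^3Q'\big)\e^2\\
&+2m_1(\chi\Lambda Q,\e)+2m_2(\chi Q',\e)\\
&-\int(m_1y+m_2)\chi'\e^2+2\int(\chi\e)_yZ-2\int\chi\e\Psi .
\end{align*}
Note that
$$|\chi|+|y\chi'|\lesssim B,\qquad0\le\chi'\le1,\qquad|\chi-y|+|\chi'-1|+|\chi'''|\lesssim B^{-1}\jy^3,\qquad\|\chi'''\|_{L^\infty}\lesssim B^{-1}.$$
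The first line therefore gives the main terms of \eqref{Vs}, up to $O(B^{-1}\cN^2)$. In the second line, replacing $\chi$ by $y$ costs the same error. Then $(y\Lambda Q,\e)=0$ and $(yQ',\e)=-\frac12(Q,\e)=O(\cN^2)$, so that this line is $O(B^{-1}\cN^2+\cN^3)$. The third line is $O(B\cN^3+B\delta\cN)$ by Lemma \ref{le:cons} (ii), (iii). Since $\cN^3\lesssim\delta\cN$, \eqref{Vs} follows.\qed

\end{document}
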